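\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Dissolving a Partnership Efficiently\\ under Knightian Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine which partnerships can be dissolved efficiently, voluntarily and without a subsidy, whatever Knightian uncertainty surrounds the partners' benchmark beliefs. The number of partners, their shares and their sets of priors are arbitrary. The necessary and sufficient condition is an explicit inequality at each price level. When it holds, we construct a mechanism that gives every partner at least the value of her share in every state. For a continuous i.i.d.\ benchmark the condition does not depend on the distribution: two partners qualify if and only if neither owns more than twice as much as the other. For two equal partners with any common set of priors, and for any number of equal partners with a common distribution band, the budget can also be balanced exactly. At suitable shares, a clause with a single parameter is efficient for all risk averse and ambiguity averse partners at once.
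\end{abstract}

\noindent
{\footnotesize{\it Key words and phrases:} Knightian Uncertainty, Partnership Dissolution, Mechanism Design, Texas Shoot-Out\\
{\it JEL subject classification: C72, D74, D81, D82}}

\section{Introduction}

When the owners of a company part ways, it should go to the one who values it most. Nobody should do worse than by keeping her share, and no outsider should have to pay for the separation. Since valuations are private, these goals may conflict. Myerson and Satterthwaite (1983) show that they do if one party owns everything. Cramton, Gibbons and Klemperer (1987) show that they are compatible if ownership is sufficiently dispersed, and they identify the shares for which this is the case.

Both results assume that the distribution of valuations is known. A partnership is dissolved only once, however, and its members have little data from which to learn that distribution. Bauch and Riedel (2022) therefore study a widely used exit clause, the Texas Shoot-Out, with two equal partners who each entertain a whole band of distributions. One partner names a price and the other decides whether to buy or to sell at it. They find that uncertainty pushes the price towards half the proposer's valuation and so improves the allocation. Full efficiency requires a wide band.

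This leaves open the question that Cramton, Gibbons and Klemperer answered for Bayesian partners. If any clause may be written, which partnerships can be dissolved efficiently under Knightian uncertainty? The usual method does not apply. With several priors the allocation no longer determines payoffs, and a partner evaluates each possible lie under a different worst-case belief, which itself depends on the payments.

We answer the question in the following form. Fix a benchmark prior for each partner. We characterize the ownership structures that can be dissolved for \emph{all} sets of priors containing the benchmarks (Theorem~\ref{thm:main}). No shape or regularity is imposed on these sets. They may be distribution bands, moment sets, divergence balls or finite lists, and they may differ across partners. The Bayesian condition asks that the gains from trade cover the information rents on average. Our condition asks that they do so at every price level and in every state.

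For a continuous i.i.d.\ benchmark the distribution drops out. If $L_k$ is the sum of the $k$ largest among $n$ shares and $r_n$ is the smallest share, the condition reads
\[
L_k^2\le 4r_n\,(k-L_k),\qquad k=1,\dots,n-1
\]
(Theorem~\ref{thm:iid}). For two partners it says that both shares lie in $[\frac13,\frac23]$. The Bayesian range for the uniform distribution is approximately $[0.21,0.79]$. So although uncertainty improves the Texas Shoot-Out, it can destroy efficiency where a Bayesian mechanism attains it. It can never do so if no partner owns more than twice as much as another.

The mechanism behind these results may collect more money than it pays out, and it is tailored to the sets of priors. For equal shares we remove each of these features in turn. In the risk neutral version of Bauch and Riedel's symmetric model there is a fully efficient clause with an exactly balanced budget at every level of uncertainty. This remains true for any number of partners, and with two partners the band may be replaced by any set of priors (Theorem~\ref{thm:balance}). Another clause needs only one quantile of the benchmark and allows arbitrary risk aversion (Theorem~\ref{thm:free}).

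The closest work is Wolitzky (2016). He derives a necessary condition for implementation with maxmin agents and characterizes efficient bilateral trade when traders know little beyond each other's mean valuation. Our proof of necessity starts from the same lower bound on information rents. Our main task is sufficiency for arbitrary sets of priors. The use of insurance against ambiguity goes back to Bose, Ozdenoren and Pape (2006). Bodoh-Creed (2012) proves a payoff equivalence theorem for maxmin agents, Hwang, Koh and Baik (2021) give sufficient conditions for incentive compatibility in auctions with divergence balls, and de Castro and Yannelis (2018) reconcile efficiency and incentives under complete ignorance.

On the Bayesian side, McAfee (1992) analyzes simple dissolution clauses. Galavotti, Muto and Oyama (2011) obtain ex post individual rationality for symmetric equal partners. Schweizer (2006), Segal and Whinston (2011), Figueroa and Skreta (2012) and Loertscher and Wasser (2019) study which property rights permit efficient bargaining. Le, H\"am\"al\"ainen and Barilla (2026) use a price-by-price decomposition of the surplus, as we do, to bound the deficits of dominant strategy mechanisms. Van Essen and Wooders (2020) study dissolution when partners maximize the payoff they can guarantee.

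Section~\ref{sec:model} sets up the model and recalls its two polar cases. Section~\ref{sec:char} states the characterization, Section~\ref{sec:mech} describes the mechanism and Section~\ref{sec:iid} evaluates the condition. Budget balance and risk aversion are treated in Sections~\ref{sec:balance} and~\ref{sec:free}. Section~\ref{sec:concl} concludes. The proofs are in the appendix.

\section{Bayesian and Maxmin Benchmarks}\label{sec:model}

There are $n\ge2$ risk neutral partners with shares $r_i\ge0$ that sum to one. Partner $i$ has a private valuation $x_i\in X=[0,1]$ for the whole company. We write $Y_i=\max_{j\ne i}x_j$ for her highest rival's valuation. Her beliefs about $x_{-i}$ form a nonempty set $\cP_i$ of Borel probability measures on $X^{n-1}$, which does not depend on $x_i$. An \emph{act} is a bounded Borel function $f$ of $x_{-i}$. Following Gilboa and Schmeidler (1989), she evaluates it by
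\[
\rho_i(f)=\inf_{P\in\cP_i}\E_P f .
\]
The functional $\rho_i$ is monotone, superadditive and positively homogeneous, and $\rho_i(f+k)=\rho_i(f)+k$ for constants $k$.

A mechanism assigns to each profile of reports $x$ winning probabilities $q_i(x)$, which sum to one, and transfers $T_i(x)$ to the partners. All these functions are bounded and Borel. The mechanism is \emph{efficient} if $q_i(x)>0$ only when $x_i$ is a highest report. We describe transfers through the \emph{gains}
\[
a_i(x)=x_iq_i(x)+T_i(x)-r_ix_i .
\]
The worst-case gain of a truthful partner with valuation $v$ is $R_i(v)=\rho_i(a_i(v,\cdot))$. Like Bauch and Riedel, we consider pure strategies. The mechanism is then \emph{incentive compatible} if, for all $i$,
\begin{equation}\label{eq:IC}
\rho_i\big(a_i(w,\cdot)+(v-w)(q_i(w,\cdot)-r_i)\big)\le R_i(v)\qquad\text{for all }v,w\in X.
\end{equation}
It is \emph{voluntary} if $R_i\ge0$ for all $i$. It is \emph{secure} if $a_i\ge0$ for all $i$, which is ex post individual rationality. It has \emph{no deficit} if $\sum_iT_i\le0$ at every profile, and it is \emph{balanced} if equality always holds. For an efficient mechanism, no deficit means
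\[
\sum_i a_i(x)\le S(x):=\max_i x_i-\sum_i r_ix_i .
\]

\begin{definition}
A mechanism \emph{dissolves} the partnership if it is efficient, incentive compatible and voluntary and has no deficit.
\end{definition}

The mechanisms we construct break ties with equal probabilities. Our impossibility results allow any tie-breaking rule.

\paragraph{Full Uncertainty}
Suppose every $\cP_i$ contains all priors. Let each partner trade at her own report, so that $a_i=0$. This is the full-hedging price of the Texas Shoot-Out. Against a suitable point mass, no misreport yields a positive gain. Hence every ownership structure can be dissolved.

\paragraph{Bayesian Partners}
With a single prior the shares matter. We quote the classical result for comparison only.

\begin{proposition}[Cramton, Gibbons and Klemperer, 1987]\label{prop:CGK}
Let valuations be i.i.d.\ with a distribution function $F$ that has a positive continuous density. Put $Q=F^{n-1}$ and $m_i=Q^{-1}(r_i)$. A balanced mechanism dissolves the partnership if and only if
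\[
\sum_i\left(\int_{m_i}^1(1-F(t))\,t\,dQ(t)-\int_0^{m_i}F(t)\,t\,dQ(t)\right)\ge0 .
\]
\end{proposition}

\begin{example}\label{ex:bayes}
For two partners and uniform $F$ the condition is $r_1^2+r_2^2\le\frac23$. The smaller share must be at least $\frac12-\frac{\sqrt3}{6}\approx0.211$.
\end{example}

\section{Dissolution under Knightian Uncertainty}

Fix a \emph{benchmark prior} $P_i$ on $X^{n-1}$ for each partner and let
\[
Q_i(t)=P_i(Y_i\le t).
\]
The benchmarks may have atoms and need not be consistent with each other. All we require of the set $\cP_i$ is that it contains $P_i$.

\subsection{Dissolvable Ownership Structures}\label{sec:char}

Under her benchmark, a partner with valuation $t$ expects to be a net buyer if $Q_i(t)>r_i$ and a net seller if $Q_i(t)<r_i$. Define her \emph{buyer's rate} and \emph{seller's rate} by
\[
\alpha_i(t)=\frac{(Q_i(t)-r_i)^+}{Q_i(t)},\qquad
\beta_i(t)=\frac{(r_i-Q_i(t))^+}{1-Q_i(t)},
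\]
with $0/0=0$. Each rate is her marginal information rent divided by the probability of the trade on which she earns it. Note that $\alpha_i\le1-r_i$ and $\beta_i\le r_i$.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item For all sets of priors with $P_i\in\cP_i$ for every $i$, a secure mechanism dissolves the partnership.
\item For every partner $i$ and every $t\in X$,
\begin{equation}\label{eq:star}
\alpha_i(t)+\sum_{j\ne i}\beta_j(t)\le1-r_i .\tag{$*$}
\end{equation}
\end{enumerate}
If $n=2$ or $Q_1=\dots=Q_n$, they are also equivalent to the following.
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item For all sets of priors with $P_i\in\cP_i$ for every $i$, some mechanism dissolves the partnership.
\end{enumerate}
\end{theorem}

To read \eqref{eq:star}, suppose that only partner $i$ values the company above $t$. She acquires the fraction $1-r_i$, and this is the surplus created at price level $t$. It has to cover her rent as a buyer and the others' rents as sellers. Bayesian partners can make up a shortfall with surplus from other levels and states, by means of side bets that are fair under their prior. Uncertain partners may refuse these bets.

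Condition \eqref{eq:star} holds whenever there is a price $m\in X$ with
\begin{equation}\label{eq:m}
P_i(Y_i<m)\le r_i\le P_i(Y_i\le m)\qquad\text{for all }i.
\end{equation}
Indeed, all $\alpha_i$ then vanish below $m$ and all $\beta_i$ vanish from $m$ on. These are the shares that equalize the Bayesian worst-off types, as in Figueroa and Skreta (2012). They always exist: at the smallest $m$ with $\sum_iQ_i(m)\ge1$, the lower bounds in \eqref{eq:m} sum to at most one and the upper bounds to at least one. Selecting any benchmark from each set of priors, we obtain a general possibility result.

\begin{cor}\label{cor:exists}
For any sets of priors $\cP_1,\dots,\cP_n$ there are shares at which a secure mechanism dissolves the partnership. If the sets contain priors with $Q_1=\dots=Q_n$, equal shares have this property.
\end{cor}

\subsection{The Mechanism}\label{sec:mech}

Paying out the two rates at every price level gives the gains
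\begin{equation}\label{eq:b}
b_i(x)=\int_0^{x_i}\alpha_i(t)\1\{Y_i<t\}\,dt+\int_{x_i}^1\beta_i(t)\1\{Y_i>t\}\,dt .
\end{equation}

\begin{lemma}\label{lem:budget}
If measurable functions $\alpha_i\ge0$ and $0\le\beta_i\le r_i$ satisfy \eqref{eq:star}, then $\sum_ib_i\le S$.
\end{lemma}

Under $P_i$ the expectation of $b_i$ has slope $Q_i-r_i$ in $x_i$, so a Bayesian partner reports truthfully. An uncertain partner need not.

\begin{example}
Take two equal partners whose sets consist of the uniform benchmark and the point mass at $\frac34$. Then $\alpha_i(\frac34)=\frac13$. Under the gains $b_i$, a truthful partner with valuation $\frac34+h$ has a worst-case gain of $h/3+o(h)$. If she reports just above $\frac34$, she gains almost $h/2$ against the point mass and more than $\frac1{32}$ against the uniform prior. For small $h>0$ she underbids.
\end{example}

The central step of the paper is that such failures can always be repaired by lowering gains, without making any of them negative.

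\begin{proposition}\label{prop:menu}
For every set $\cP_i$ containing $P_i$ there is a Borel function $a_i$ with $0\le a_i\le b_i$ that satisfies \eqref{eq:IC} under the efficient allocation.
\end{proposition}

Since the repair stays below $b_i$, it can be carried out for each partner separately. We describe it for a buyer, dropping the index $i$. Let $m$ be the valuation above which she expects to buy. For a starting price $c\in[m,w]$, consider the act and its worst-case value
\[
g_{c,w}=\int_c^w\alpha(t)\1\{Y<t\}\,dt,\qquad B_c(w)=\rho(g_{c,w}).
\]
The ratio $B_c'/\alpha$ is her worst-case probability of winning. A partner who reports $w$ is promised the worst-case gain
\begin{equation}\label{eq:R}
R(w)=\max_{m\le c\le w}\int_c^w\left(\frac{B_c'(t)}{\alpha(t)}-r\right)dt .
\end{equation}
She receives the act $g_{c,w}$ for a maximizing $c$, scaled so that it is worth $R(w)$.

Two facts make this work. First, a partner who understates her valuation has more at stake in winning than the type she imitates, and her worst-case belief therefore makes winning less likely. The reverse holds if she overstates it. This law of demand turns local incentive constraints into global ones. Second, the scaling factor never exceeds one. The worst-case probability of winning may exceed $Q(t)$ at some levels, but only if it fell short at lower levels. Because $\alpha$ is nondecreasing, the rent saved at the lower levels pays for the excess.

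\subsection{The Two-to-One Rule}\label{sec:iid}

We now evaluate \eqref{eq:star} in the setting of Proposition~\ref{prop:CGK}. Order the shares as $r_1\ge\dots\ge r_n$ and put $L_k=r_1+\dots+r_k$.

\begin{theorem}\label{thm:iid}
Let the benchmark valuations be i.i.d.\ and atomless. The partnership can be dissolved for all sets of priors containing the benchmarks if and only if
\begin{equation}\label{eq:iid}
L_k^2\le4r_n(k-L_k)\qquad\text{for }k=1,\dots,n-1 .
\end{equation}
In that case the mechanism can be chosen secure. The condition $r_1\le2r_n$ implies \eqref{eq:iid}, and for $n=2$ the two are equivalent.
\end{theorem}

Founders can check \eqref{eq:iid} without knowing either the distribution or the uncertainty they will face. With three partners, the smallest share can be as low as $2/\sqrt3-1\approx0.155$, and the largest can be as high as $2-\sqrt2\approx0.586$.

The range widens if some uncertainty is known to be present. Let $\cG(F,\epsilon)$ be Bauch and Riedel's band of distribution functions $G$ on $X$ with $F(t-\epsilon)\le G(t)\le F(t+\epsilon)$.

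\begin{cor}\label{cor:band}
Let $n=2$, let $F$ be uniform and let $0\le\epsilon\le\frac12$. The partnership can be dissolved for all sets $\cP_1,\cP_2\supseteq\cG(F,\epsilon)$ if and only if the smaller share is at least $(1-2\epsilon)/(3+2\epsilon)$.
\end{cor}

\begin{example}
Consider the shares $(\frac34,\frac14)$ with a uniform benchmark. They can be dissolved without uncertainty, by Example~\ref{ex:bayes}. They can be dissolved under $\cG(F,\epsilon)$ for every $\epsilon\ge\frac1{10}$, by Corollary~\ref{cor:band}. Yet Theorem~\ref{thm:iid} gives sets of priors containing $F$ under which no mechanism dissolves them. The possibility of efficient dissolution is thus not monotone in uncertainty.
\end{example}

\subsection{Budget Balance}\label{sec:balance}

Money left over by the mechanism goes to a third party. If ambiguous payment rules are admitted, it can instead be returned to the partners without changing their incentives (Odahara, 2026). The Texas Shoot-Out needs neither device. For equal partners, full efficiency does not need them either.

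\begin{theorem}\label{thm:balance}
\begin{enumerate}[(a)]
\item Let $n=2$. A secure and balanced mechanism dissolves the partnership for every common set of priors $\cP_1=\cP_2$ if and only if $r_1=r_2$.
\item Let $n\ge2$ and let all shares be equal. Suppose each partner regards her rivals' valuations as independent, with arbitrary distribution functions between two given distribution functions $G_0\le G_1$ on $X$. Then a secure and balanced mechanism dissolves the partnership.
\end{enumerate}
\end{theorem}

In part (a), the partner with the higher report $x$ buys out the partner with the lower report $y$ at the price
\[
\frac y2+\frac12\int_y^x(1-s(t))\,dt .
\]
This lies between the two full-hedging prices $y/2$ and $x/2$. The weight $s(t)$ is the worst-case probability of winning with valuation $t$. It depends on the price rule and is found as a fixed point.

\subsection{Risk Aversion and Unknown Sets of Priors}\label{sec:free}

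At the shares \eqref{eq:m}, the designer needs to know nothing but $m$. Each partner submits a bid $w_i\in X$ and a strike price $c_i$ that lies weakly between $m$ and $w_i$. The highest bidder takes the company. With $Y_i$ now denoting the highest rival bid, partner $i$ receives
\begin{equation}\label{eq:clause}
T_i=r_ic_i-(c_i-Y_i)^+-Y_i\,q_i(w).
\end{equation}
Thus she sells her share at her strike price, makes good any amount by which the highest rival bid falls short of that price, and takes part in a second-price auction. If all partners choose $c_i=m$, this is a Groves scheme anchored at a common price, as in Le, H\"am\"al\"ainen and Barilla (2026). The choice $c_i=w_i$ gives the riskless position of a fully hedged divider in the Texas Shoot-Out. The clause lets each partner select her own exposure between the two.

Let partner $i$ with valuation $v$ evaluate gains by a functional $V_{i,v}$ that is monotone and continuous in the supremum norm. Call her \emph{averse relative to $P_i$} if $\E_{P_i}f\le0$ implies $V_{i,v}(f)\le V_{i,v}(0)$ for every $v$. By Jensen's inequality, this covers
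\[
V_{i,v}(f)=\inf_{P\in\cP_{i,v}}\E_P\,u_i(r_iv+f)
\]
for every increasing concave $u_i\colon\mathbb R\to\mathbb R$ and all sets $\cP_{i,v}\ni P_i$. These sets may depend on her valuation.

\begin{theorem}\label{thm:free}
Suppose \eqref{eq:m} holds and every partner $i$ is averse relative to $P_i$. The clause \eqref{eq:clause} has no deficit at any profile of messages. It has an equilibrium in which all partners bid their valuations and every type is at least as well off as by keeping her share.
\end{theorem}

For two equal partners, $m$ is a median of the reference distribution. One clause is therefore efficient for all bands $\cG(F,\epsilon)$ and all utility functions in Bauch and Riedel's model.

\section{Conclusion}\label{sec:concl}

Efficient dissolution does not depend on a known distribution of valuations. It survives every form of Knightian uncertainty on an explicit set of ownership structures, which for an i.i.d.\ benchmark includes all those where no partner owns more than twice as much as another. Outside this set there is uncertainty under which every mechanism fails.

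Our results leave two questions open. We do not know whether the whole range of Theorem~\ref{thm:iid} can be reached by voluntary mechanisms that are balanced and unambiguous. Theorem~\ref{thm:balance} shows that secure ones cannot be guaranteed for all priors. We have also not treated partners who can commit to a random report in order to hedge.

{\footnotesize
\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bauch, G., and F. Riedel (2022): ``The Texas Shoot-Out under Knightian Uncertainty,'' arXiv:2211.10089.
\item Bodoh-Creed, A. (2012): ``Ambiguous Beliefs and Mechanism Design,'' \emph{Games and Economic Behavior}, 75, 518--537.
\item Bose, S., E. Ozdenoren, and A. Pape (2006): ``Optimal Auctions with Ambiguity,'' \emph{Theoretical Economics}, 1, 411--438.
\item Cramton, P., R. Gibbons, and P. Klemperer (1987): ``Dissolving a Partnership Efficiently,'' \emph{Econometrica}, 55, 615--632.
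\item de Castro, L., and N. Yannelis (2018): ``Uncertainty, Efficiency and Incentive Compatibility,'' \emph{Journal of Economic Theory}, 177, 678--707.
\item Figueroa, N., and V. Skreta (2012): ``Asymmetric Partnerships,'' \emph{Economics Letters}, 115, 268--271.
\item Galavotti, S., N. Muto, and D. Oyama (2011): ``On Efficient Partnership Dissolution under Ex Post Individual Rationality,'' \emph{Economic Theory}, 48, 87--123.
\item Gilboa, I., and D. Schmeidler (1989): ``Maxmin Expected Utility with Non-Unique Prior,'' \emph{Journal of Mathematical Economics}, 18, 141--153.
\item Glicksberg, I. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.
\item Hwang, S.-H., Y. Koh, and S. Baik (2021): ``Auction Design with Ambiguity: Optimality of the First-Price and All-Pay Auctions,'' arXiv:2110.08563.
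\item Le, T., S. H\"am\"al\"ainen, and C. Barilla (2026): ``The Fiscal Limits of Efficient Trade,'' arXiv:2610.34460.
\item Loertscher, S., and C. Wasser (2019): ``Optimal Structure and Dissolution of Partnerships,'' \emph{Theoretical Economics}, 14, 1063--1114.
\item Maskin, E., and J. Tirole (1992): ``The Principal-Agent Relationship with an Informed Principal, II: Common Values,'' \emph{Econometrica}, 60, 1--42.
\item McAfee, R. P. (1992): ``Amicable Divorce: Dissolving a Partnership with Simple Mechanisms,'' \emph{Journal of Economic Theory}, 56, 266--293.
\item Myerson, R., and M. Satterthwaite (1983): ``Efficient Mechanisms for Bilateral Trading,'' \emph{Journal of Economic Theory}, 29, 265--281.
\item Odahara, H. (2026): ``Exact Budget Balance via Payment-Rule Ambiguity: Incentive Preservation, Transfer Capacity, and Participation,'' arXiv:2608.00517.
\item Schweizer, U. (2006): ``Universal Possibility and Impossibility Results,'' \emph{Games and Economic Behavior}, 57, 73--85.
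\item Segal, I., and M. Whinston (2011): ``A Simple Status Quo that Ensures Participation (with Application to Efficient Bargaining),'' \emph{Theoretical Economics}, 6, 109--125.
\item Van Essen, M., and J. Wooders (2020): ``Dissolving a Partnership Securely,'' \emph{Economic Theory}, 69, 415--434.
\item Wolitzky, A. (2016): ``Mechanism Design with Maxmin Agents: Theory and an Application to Bilateral Trade,'' \emph{Theoretical Economics}, 11, 971--1004.
\end{list}}

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{\Alph{section}\arabic{lemma}}

\section{A Law of Demand}

Fix a partner and drop her index. Write $q_t=q(t,\cdot)$ for her winning probability under the efficient allocation when she reports $t$. The acts $q_t$ are nondecreasing in $t$ and satisfy $\1\{Y<t\}\le q_t\le\1\{Y\le t\}$.

For any act $f$, the function $\lambda\mapsto\rho(f+\lambda q_t)$ is concave with slopes in $[0,1]$. We call a number $s$ a \emph{shadow probability for $(f,t)$} if it is a supergradient of this function at zero, that is, if
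\[
\rho(f+\lambda q_t)\le\rho(f)+\lambda s\qquad\text{for all }\lambda\in\mathbb R .
\]
The slopes of the function are then at most $s$ on $[0,\infty)$ and at least $s$ on $(-\infty,0]$. No worst-case prior has to exist.

\begin{lemma}\label{lem:demand}
Let $h$ be an act, let $\alpha,s\colon[c,1]\to[0,1]$ be measurable, and put $g_w=h+\int_c^w\alpha(t)q_t\,dt$. If $s(t)$ is a shadow probability for $(g_t,t)$ for almost every $t$, then
\[
\rho\big(g_w+(v-w)q_w\big)\le\rho(g_v)+\int_w^v(1-\alpha(t))s(t)\,dt\qquad\text{for all }v,w\in[c,1].
\]
\end{lemma}

Note that $s$ need not be monotone.

\begin{proof}
Fix $v$ and put $\psi(t)=\rho(g_t+(v-t)q_t)$.

First let $t<t'\le v$ and $K=\int_t^{t'}(1-\alpha)$, so that $0\le K\le v-t$. Since $q$ is nondecreasing,
\[
g_{t'}+(v-t')q_{t'}\ge g_t+(v-t-K)q_t .
\]
Hence $\psi(t')\ge\psi(t)-(t'-t)$, so $\psi(t)+t$ is nondecreasing on $[c,v]$. If $s(t)$ is a shadow probability, the same inequality gives $\psi(t')\ge\psi(t)-Ks(t)$. Thus $\psi'\ge-(1-\alpha)s$ almost everywhere on $[c,v]$. A nondecreasing function grows by at least the integral of its derivative. For $w<v$ we obtain $\psi(v)-\psi(w)\ge-\int_w^v(1-\alpha)s$, which is the claim.

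Now let $v\le t'<t$ and $K=\int_{t'}^t(1-\alpha)$, so that $0\le K\le t-v$. Then
\[
g_{t'}+(v-t')q_{t'}\ge g_t+(v-t+K)q_t .
\]
Hence $\psi$ is nonincreasing on $[v,1]$. If $s(t)$ is a shadow probability, then $\psi(t')\ge\psi(t)+Ks(t)$. Thus $-\psi'\ge(1-\alpha)s$ almost everywhere on $[v,1]$. For $w>v$ we obtain $\psi(v)-\psi(w)\ge\int_v^w(1-\alpha)s$, which is again the claim.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
Fix $x$ and let $A_t=\{j:x_j>t\}$. Then
\begin{equation}\label{eq:S}
S(x)=\int_0^1\1\{A_t\ne\emptyset\}\sum_{j\notin A_t}r_j\,dt .
\end{equation}
Consider $t\notin\{x_1,\dots,x_n\}$. The integrand of $\sum_ib_i(x)$ is zero if $A_t$ is empty. It is $\alpha_i(t)+\sum_{j\ne i}\beta_j(t)$ if $A_t=\{i\}$, and $\sum_{j\notin A_t}\beta_j(t)$ if $|A_t|\ge2$. By \eqref{eq:star} and $\beta_j\le r_j$, it never exceeds the integrand in \eqref{eq:S}.
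\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:menu}]
Drop the index and write $a_w=a(w,\cdot)$ and $b_w=b(w,\cdot)$. The nondecreasing function $p(t)=\E_Pq_t$ equals $Q(t)$ outside a countable set. We may therefore define $\alpha$ and $\beta$ with $p$ in place of $Q$ without changing $b$. We construct $a_w\ge0$ separately for reports with $p(w)>r$, $p(w)=r$ and $p(w)<r$, and show that no type $v\in X$ gains from reporting $w$.

Let $J=\{w:p(w)>r\}$. If $J$ is empty, go to Step 5. Otherwise put $m=\inf J$. On $(m,1]$ the rate $\alpha=1-r/p$ is positive and nondecreasing. For $m\le c\le w\le1$ let
\[
g_{c,w}=\int_c^w\alpha(t)q_t\,dt,\qquad B_c(w)=\rho(g_{c,w}).
\]

\emph{Step 1: Shadow probabilities.}
For $w<w'$ we have $0\le B_c(w')-B_c(w)\le\int_w^{w'}\alpha$. So $B_c$ is Lipschitz, and $s_c=B_c'/\alpha$ lies in $[0,1]$ almost everywhere. Let $t\in(c,1)$ be a point where $B_c$ is differentiable and $\alpha$ is continuous. Put $\chi(\lambda)=\rho(g_{c,t}+\lambda q_t)$. For $t'$ on either side of $t$, monotonicity of $q$ gives $g_{c,t'}\ge g_{c,t}+(\int_t^{t'}\alpha)\,q_t$, and therefore
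\[
B_c(t')-B_c(t)\ge\chi\Big(\int_t^{t'}\alpha\Big)-\chi(0).
\]
Dividing by $t'-t$ and letting $t'$ tend to $t$ from both sides yields $\chi'_+(0)\le s_c(t)\le\chi'_-(0)$. Thus $s_c(t)$ is a shadow probability for $(g_{c,t},t)$.

\emph{Step 2: A nonnegative fee.}
Define
\[
\phi_c(w)=\int_c^w\big(r-(1-\alpha(t))s_c(t)\big)\,dt .
\]
We claim that $\phi_c(w)$ is nonnegative and jointly continuous in $(c,w)$. Let $\Delta_c(t)=\E_Pg_{c,t}-B_c(t)$ for $t\ge c$, and $\Delta_c(t)=0$ for $t<c$. Since $P\in\cP$, we have $\Delta_c\ge0$. Moreover, $\Delta_c'=\alpha(p-s_c)$ almost everywhere on $(c,1)$. As $r=(1-\alpha)p$, it follows that
\[
\phi_c(w)=\int_c^w\omega(t)\Delta_c'(t)\,dt,\qquad\text{where }\omega=\frac{1-\alpha}{\alpha}.
\]
The weight $\omega$ is nonnegative and nonincreasing. So $\{t\in(m,1]:\omega(t)>\lambda\}$ is an interval with endpoints $m$ and some $t_\lambda$, where $t_\lambda=m$ if it is empty. Since $\omega|\Delta_c'|\le1$, Fubini's theorem applies and gives
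\[
\phi_c(w)=\int_0^\infty\Delta_c\big(\min\{w,t_\lambda\}\big)\,d\lambda\ \ge\ 0 .
\]
The integrand is continuous in $(c,w)$. It is bounded by $\int_m^{t_\lambda}\alpha$, whose integral over $\lambda$ equals $\int_m^1\alpha\omega\le1$. Continuity of $\phi$ follows by dominated convergence.

\emph{Step 3: The gains.}
We give each report the best of the menus indexed by $c$. A similar combination of menus appears in Maskin and Tirole (1992). For $w\in[m,1]$ let
\[
R(w)=\max_{m\le c\le w}\big(B_c(w)-\phi_c(w)\big),
\]
which is \eqref{eq:R}. The choice $c=w$ shows that $R\ge0$, and $R(m)=0$. By the maximum theorem, $R$ is continuous and the largest maximizer $c(w)$ is upper semicontinuous, hence Borel. For $w\in J$ set
\[
a_w=\gamma(w)\,g_{c(w),w},\qquad\gamma(w)=\frac{R(w)}{B_{c(w)}(w)},
\]
with $0/0=0$. Step 2 gives $0\le\gamma\le1$. Hence $0\le a_w\le b_w$ and $\rho(a_w)=R(w)$. The function $a$ is jointly Borel because $g_{c,w}(x_{-i})$ is continuous in $(c,w,x_{-i})$.

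\emph{Step 4: No type gains from a report $w\in J$.}
Write $c=c(w)$, $\gamma=\gamma(w)$ and $z=q_w-r$. We have $\rho((1-\gamma)g_{c,w})=\phi_c(w)$. If $v\ge c$, then superadditivity of $\rho$ and Lemma~\ref{lem:demand} give
\begin{align*}
\rho\big(a_w+(v-w)z\big)&\le\rho\big(g_{c,w}+(v-w)z\big)-\phi_c(w)\\
&\le B_c(v)+\int_w^v\big((1-\alpha)s_c-r\big)\,dt-\phi_c(w)\\
&=B_c(v)-\phi_c(v)\ \le\ R(v).
\end{align*}
Here either $v\in J$ and $R(v)=\rho(a_v)$, or $v=m$ and $R(v)=0\le\rho(a_v)$. If $v<c$, we evaluate the deviation under the benchmark:
\[
\rho\big(a_w+(v-w)z\big)\le\int_c^w(p(t)-r)\,dt-(w-v)(p(w)-r)\le0\le\rho(a_v).
\]

\emph{Step 5: The remaining reports.}
If $p(w)=r$, set $a_w=0$. Reporting $w$ then has expected gain zero under $P$ for every type, so it is not profitable.

For the reports with $p(w)<r$, put $\tilde t=1-t$, $\tilde q_{\tilde t}=1-q_t$ and $\tilde r=1-r$. The family $\tilde q$ is nondecreasing with values in $[0,1]$, and this is all that the inequalities in Steps 1--4 and Lemma~\ref{lem:demand} use. Its buyer's rate at $\tilde t$ is $\beta(t)$, and
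\[
(v-w)(q_w-r)=(\tilde v-\tilde w)(\tilde q_{\tilde w}-\tilde r).
\]
Steps 1--4 therefore give Borel gains with $0\le a_w\le\int_w^1\beta(t)(1-q_t)\,dt\le b_w$ such that no type profits from reporting $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b). Use the efficient allocation and the gains $a_i$ of Proposition~\ref{prop:menu}. The mechanism is incentive compatible and secure. It has no deficit by Lemma~\ref{lem:budget}. This proves (a), and (a) implies (c).

For the converses we use the bound on rents that underlies Wolitzky (2016). By \eqref{eq:IC} and superadditivity,
\begin{equation}\label{eq:rent}
R_i(v)\ge R_i(w)+\rho_i\big((v-w)(q_i(w,\cdot)-r_i)\big).
\end{equation}

Suppose \eqref{eq:star} fails for $i$ at $t$. Since $\alpha_i\le1-r_i$ and $\beta_j\le r_j$, we have $\alpha_i(t)>0$ and $\beta_j(t)>0$ for some $j\ne i$. In particular $t<1$. By right-continuity of the $Q_j$ there is $t'\in(t,1)$ with
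\begin{equation}\label{eq:fail}
\alpha_i(t)+\sum_{j\ne i}\beta_j(t')>1-r_i .
\end{equation}
Put $\delta=t'-t$, $p_i=Q_i(t)$ and $p_j=Q_j(t')$ for $j\ne i$. Consider the sets
\begin{equation}\label{eq:sets}
\cP_i=\{P:P(Y_i\le t)\ge p_i\},\qquad\cP_j=\{P:P(Y_j<t')\le p_j\}\quad(j\ne i).
\end{equation}
They contain the benchmarks. Suppose that a mechanism dissolves the partnership under these sets.

By efficiency, a report $w\in(t,t')$ wins with probability at least $p_i$ under every prior of $i$, and with probability at most $p_j$ under every prior of $j$. Apply \eqref{eq:rent} and $R\ge0$, letting $w\downarrow t$ for $i$ and $w\uparrow t'$ for $j$. This gives
\[
R_i(t')\ge\delta(p_i-r_i),\qquad R_j(t)\ge\delta(r_j-p_j)^+ .
\]
Let $x^L=(t,\dots,t)$ and $x^H=(t',\dots,t')$. Let $x^M$ have $t'$ in position $i$ and $t$ elsewhere. Then $S(x^L)=S(x^H)=0$ and $S(x^M)=\delta(1-r_i)$. The set $\cP_i$ contains the prior with weight $p_i$ on $x^M_{-i}$ and the rest on $x^H_{-i}$. The set $\cP_j$ contains the prior with weight $p_j$ on $x^L_{-j}$ and the rest on $x^M_{-j}$. Therefore
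\begin{align}
p_i\,a_i(x^M)+(1-p_i)\,a_i(x^H)&\ge\delta(p_i-r_i),\label{eq:buyer}\\
p_j\,a_j(x^L)+(1-p_j)\,a_j(x^M)&\ge\delta(r_j-p_j)^+\qquad(j\ne i).\label{eq:seller}
\end{align}
It suffices to deduce
\begin{equation}\label{eq:goal}
a_i(x^M)\ge\delta\alpha_i(t),\qquad\sum_{j\ne i}a_j(x^M)\ge\delta\sum_{j\ne i}\beta_j(t'),
\end{equation}
because \eqref{eq:fail} then shows a deficit at $x^M$.

If the mechanism is secure, all gains vanish at $x^L$ and $x^H$ and are nonnegative at $x^M$. Then \eqref{eq:goal} follows from \eqref{eq:buyer} and \eqref{eq:seller}. So (a) implies (b).

Now drop security and assume that $n=2$ or that all $Q_j$ coincide. The numbers $p_j$ with $j\ne i$ have a common value, which is below one because some $\beta_j(t')$ is positive. Each $\cP_j$ contains the point mass at $x^H_{-j}$, so $a_j(x^H)\ge R_j(t')\ge0$. As there is no deficit, $a_i(x^H)\le0$. In the same way $\cP_i$ contains the point mass at $x^L_{-i}$, so $a_i(x^L)\ge0$ and $\sum_{j\ne i}a_j(x^L)\le0$. Now \eqref{eq:buyer} and the sum of the inequalities \eqref{eq:seller} give \eqref{eq:goal}. So (c) implies (b).
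\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
By Theorem~\ref{thm:main} we must show that \eqref{eq:star} is equivalent to \eqref{eq:iid}. The common function $Q$ takes every value $p\in(0,1)$. Condition \eqref{eq:star} holds automatically when $p\le r_i$ or $p=1$. For $r_i<p<1$ it reads $p\sum_j(r_j-p)^+\le r_i(1-p)^2$. The smallest share is the most demanding, so \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:p}
p\sum_j(r_j-p)^+\le r_n(1-p)^2
\end{equation}
for all $p\in(r_n,1)$. For $0<p\le r_n$, inequality \eqref{eq:p} always holds, since its left side is $p(1-np)\le r_n(1-2p)$.

We have $\sum_j(r_j-p)^+=\max_{0\le k\le n}(L_k-kp)$, with $L_0=0$. For $p>r_n$ the maximum is attained at some $k<n$. Hence \eqref{eq:star} is equivalent to
\[
p(L_k-kp)\le r_n(1-p)^2\qquad\text{for all }p\in(0,1)\text{ and }k=1,\dots,n-1 .
\]
With $z=p/(1-p)$ this becomes $L_kz-(k-L_k)z^2\le r_n$ for all $z>0$. Maximizing over $z$ gives \eqref{eq:iid}. If $L_k=k$, both conditions fail.

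For $n=2$, condition \eqref{eq:iid} is $r_1^2\le4r_2^2$. For general $n$, suppose $r_1\le2r_n$. Then $r_n\ge L_k/(2k)$. Also $L_k\le2k/(k+2)$, which is $r_1\le\frac23$ for $k=1$ and trivial for $k\ge2$. Thus $4r_n(k-L_k)\ge2L_k(k-L_k)/k\ge L_k^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
On $[0,1)$ the bounds of the band are $G_0(t)=(t-\epsilon)^+$ and $G_1(t)=\min\{t+\epsilon,1\}$, and both equal one at $t=1$. Choose the benchmarks
\[
Q_i=\max\{G_0,\min\{r_i,G_1\}\},
\]
which belong to the band. If \eqref{eq:star} holds, Theorem~\ref{thm:main} gives a mechanism. If it fails for $i$, then in the proof of that theorem $p_i>r_i$ and $p_j<r_j$. This forces $p_i=G_0(t)$ and $p_j=G_1(t')$, so both sets \eqref{eq:sets} contain the band. Hence \eqref{eq:star} is necessary and sufficient.

Put $A=t-\epsilon$ and $C=1-t-\epsilon$. Condition \eqref{eq:star} fails for $i$ at $t$ exactly when $A,C>r_i$ and $r_i(1/A+1/C-1)<1$. This is impossible for $\epsilon=\frac12$. For $\epsilon<\frac12$ the sum $1/A+1/C$ is smallest at $t=\frac12$. So a failure occurs if and only if $r_i<(1-2\epsilon)/(3+2\epsilon)$, an inequality that implies $r_i<\frac12-\epsilon$.
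\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
(a) Let the shares be equal. The set $\Sigma=\{s\in L^2[0,1]:0\le s\le1\}$ is convex, and it is compact and metrizable in the weak topology. For $s\in\Sigma$, let a partner who reports $w$ against the report $y$ gain
\[
a^s_w(y)=\tfrac12\int_y^ws\,dt\quad\text{if }y\le w,\qquad
a^s_w(y)=\tfrac12\int_w^y(1-s)\,dt\quad\text{if }y\ge w .
\]
The two gains are nonnegative and sum to $|w-y|/2=S$. So the mechanism is secure and balanced. Moreover,
\[
a^s_w=g_w+\int_0^w\tfrac12(s-1)\,dt,\qquad\text{where }g_w=a_0^s+\int_0^w\tfrac12q_t\,dt .
\]
Constants do not affect shadow probabilities. By Lemma~\ref{lem:demand} with $\alpha=\frac12$, condition \eqref{eq:IC} therefore holds if $s(t)$ is a shadow probability for $(a^s_t,t)$ for almost every $t$.

Let $\Gamma(s)$ be the convex set of all $\sigma\in\Sigma$ such that, for every rational $\lambda$,
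\begin{equation}\label{eq:fix}
\rho(a^s_t+\lambda q_t)-\rho(a^s_t)\le\lambda\sigma(t)\qquad\text{for almost every }t .
\end{equation}
The left side is Borel in $t$, being the sum of a monotone and a Lipschitz function. Its right derivative at $\lambda=0$ is thus measurable and belongs to $\Gamma(s)$. If $s_k\to s$ weakly, the primitives of $s_k$ converge uniformly, and so does the left side of \eqref{eq:fix}. Inequalities that hold almost everywhere are preserved under weak limits, so $\Gamma$ has a closed graph. A correspondence from a nonempty compact convex subset of a locally convex space to itself, with a closed graph and nonempty convex values, has a fixed point (Glicksberg, 1952). By continuity in $\lambda$, any $s\in\Gamma(s)$ has the required property.

Conversely, let $d=\frac12-r_1>0$. Give both partners the single prior with weight $\frac12$ on each of $0$ and $1$. By \eqref{eq:rent}, each $R_i$ is Lipschitz. Every report in $(0,1)$ wins with probability $\frac12$, so \eqref{eq:rent} also gives $R_1(1)-R_1(0)\ge d$ and $R_2(0)-R_2(1)\ge d$. In a secure and balanced mechanism all gains vanish at $(0,0)$ and $(1,1)$. Hence
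\[
R_1(1)+R_2(0)=\tfrac12S(1,0)=\tfrac12r_2,\qquad R_1(0)+R_2(1)=\tfrac12S(0,1)=\tfrac12r_1 .
\]
Subtracting yields $d\ge2d$, a contradiction.

(b) Fix a partner and let $K_t$ be the number of her rivals who report more than $t$. For a measurable $\theta\colon X\to[0,1]$, give her the gain
\[
a_w=\int_0^w(1-\theta(t))\Big(\frac1{K_t+1}-\frac1n\Big)dt+\int_w^1\frac{\theta(t)}{n}\1\{K_t\ge1\}\,dt\ \ge\ 0 .
\]
If $k\ge1$ partners report more than $t$, the integrands of all partners sum to $(n-k)/n$. If nobody does, they vanish. By \eqref{eq:S} the mechanism is balanced.

Let $u(t)$ be the expectation of $\frac1{K_t+1}-\frac1n$ when all rivals have distribution $G_0$. Let $d(t)=(1-G_1(t)^{n-1})/n$. Let $\sigma(t)$ be the point closest to zero in the interval
\[
\big[G_0(t)^{n-1}-\tfrac1n,\ G_1(t)^{n-1}-\tfrac1n\big].
\]
Both $u$ and $d$ are nonnegative. Moreover, $u$ is at least the left endpoint and $-d$ is at most the right endpoint. So $-d\le\sigma\le u$. Put $\theta=(u-\sigma)/(u+d)$, with $0/0=0$. Then $(1-\theta)u-\theta d=\sigma$.

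The first integrand of $a_w$ decreases in $K_t$ and the second increases in $K_t$. Every admissible prior therefore gives $a_w$ an expectation of at least
\[
R(w):=\int_0^w(1-\theta)u\,dt+\int_w^1\theta d\,dt .
\]
Let all rivals have the distribution function $G^\tau$ that equals $G_0$ on $[0,\tau)$ and $G_1$ on $[\tau,1]$. This is the chooser's worst-case belief in Bauch and Riedel (2022). The expectation of $a_w$ is then within $|\tau-w|$ of $R(w)$. Hence $\rho(a_w)=R(w)$, and $R(v)-R(w)=\int_w^v\sigma$.

Suppose type $v>w$ reports $w$. Under $G^\tau$ with $\tau>w$, she wins with probability at most $G_0(w)^{n-1}$. Letting $\tau\downarrow w$, her worst-case gain is at most
\[
R(w)+(v-w)\big(G_0(w)^{n-1}-\tfrac1n\big)\le R(v).
\]
If $v<w$, then under $G^\tau$ with $\tau<w$ she wins with probability at least $G_1(w-)^{n-1}$. Letting $\tau\uparrow w$, her worst-case gain is at most
\[
R(w)-(w-v)\big(G_1(w-)^{n-1}-\tfrac1n\big)\le R(v).\qedhere
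\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix a partner and put $z_t=q_t-r$. Since $\int_c^wq_t\,dt=(w-Y)q_w-(c-Y)^+$, type $v$ with message $(c,w)$ gains
\[
f(c,w)=\int_c^wz_t\,dt+(v-w)z_w .
\]

To check the budget, evaluate all gains at $v=w$. We have $z_t\le(1-r)q_t$ and $-z_t\le r(1-q_t)$, and $c$ lies between $m$ and $w$. So the gain is at most \eqref{eq:b} with the rates $\alpha_i=(1-r_i)\1\{t>m\}$ and $\beta_i=r_i\1\{t<m\}$. These rates satisfy \eqref{eq:star}, and Lemma~\ref{lem:budget} rules out a deficit.

Now let the rivals bid truthfully. Their strike prices do not affect the partner. As $z_t$ is nondecreasing in $t$, we have in every state
\[
f(c,w)\le\int_c^vz_t\,dt\qquad\text{and}\qquad f(c,w)\le(v-c)z_w .
\]
If $c$ lies weakly between $m$ and $v$, the message $(c,v)$ is admissible. By the first inequality it is at least as good as $(c,w)$.

Otherwise, either $w\ge c>\max\{m,v\}$ or $w\le c<\min\{m,v\}$. By \eqref{eq:m}, we have $\E_Pz_w\ge0$ in the first case and $\E_Pz_w\le0$ in the second. In both cases the second inequality gives $\E_Pf(c,w)\le0$. So $(c,w)$ is no better than $(v,v)$, which yields the gain zero for sure.

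It remains to maximize the continuous function $c\mapsto V_{i,v}(\int_c^vz_t\,dt)$ over the compact interval between $m$ and $v$. Any maximizer, together with the bid $v$, is a best reply. It is worth at least $V_{i,v}(0)$.
\end{proof}

\end{document}
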